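\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bal}{\,\nabla\,}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
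\newcommand{\Arg}{\operatorname{Arg}}
\DeclareMathAlphabet{\mathbbold}{U}{bbold}{m}{n}
\newcommand{\zero}{\mathbbold{0}}

\title{Tropical Determinants with Phases and the Complexity of Ray-Nonsingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A80, 15B35, 14T10, 68Q17}
\keywords{Tropical algebra, Cramer systems, ray patterns, hyperfields, coamoebas, Birkhoff polytope}

\begin{document}

\begin{abstract}
We extend the Gondran--Minoux theorem from tropical numbers with signs
to tropical numbers with complex phases. Over Viro's complex tropical
hyperfield, a square homogeneous system has a nonzero solution if and
only if its determinant is balanced on an edge or on a triangular face
of the polytope of optimal assignments. Outside an explicit finite
union of hypersurfaces, the same criterion holds in the phase extension
of Akian, Gaubert and Guterman, and so for ray patterns. We deduce that
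recognizing ray-nonsingular matrices is coNP-complete, even for planar
patterns, whereas sign-nonsingularity can be recognized in polynomial
time. We also obtain a Cramer rule giving the exact range of the phase
of each unknown. The proofs rely on a zero-free theorem for perfect
matchings of hypergraphs, which contains the theorems of Heilmann--Lieb
and Chudnovsky--Seymour.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
An element of the tropical semiring $\rmax=(\R\cup\{-\infty\},\max,+)$
records the order of magnitude of a Puiseux series. One may also record
the sign of the leading coefficient if the series is real, or its phase
if the series is complex. A sum of series can vanish only if its terms
of largest magnitude are able to cancel. The tropical sum is then called
\emph{balanced}, and a homogeneous linear system becomes a system of
balances $Ax\bal\zero$.

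Let $A$ be square. The largest terms of its determinant are indexed by
the \emph{optimal permutations}, which solve the assignment problem for
the magnitudes of the entries. When only magnitudes are recorded, there
is a nonzero solution exactly when two permutations are
optimal~\cite{RGST}. With signs, the answer is the following.

\begin{theorem}[Gondran--Minoux theorem, ``real'' version~\cite{GM,Plus,Gaubert}]
\label{th-real}
Let $A$ be a square matrix of signed tropical numbers whose assignment
problem is feasible. The system $Ax\bal\zero$ has a nonzero signed
solution if and only if two optimal permutations contribute opposite
signs to the determinant.
\end{theorem}

When all nonzero entries have the same magnitude, this is the classical
description of sign-nonsingular matrices~\cite{BMQ}. Butkovi\v{c}~\cite{But}
reduced the condition to the even cycle problem, whose solution by
Robertson, Seymour and Thomas and by McCuaig gives the next result.

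\begin{theorem}[\cite{RST,McCuaig,But}]\label{th-rst}
The condition of Theorem~\ref{th-real} can be tested in polynomial time.
\end{theorem}

Akian, Gaubert and Guterman~\cite{AGG} developed linear algebra over a
large class of extensions of $\rmax$. Among these is the \emph{phase
extension}, a variant of Viro's complex tropical
hyperfield~\cite{Viro}. Their Cramer and Jacobi theorems apply to it.
Their generalization of Theorem~\ref{th-real} does not, as they point out
in~\cite[\S6]{AGG}, and their algorithm for determinants~\cite[\S9]{AGG}
does not cover it either.

The same gap is older in combinatorial matrix theory. A \emph{ray
pattern} is a matrix whose entries are zero or complex of absolute value
one. It is \emph{ray-nonsingular} if it stays invertible when its entries
are multiplied by arbitrary positive numbers. McDonald, Olesky,
Tsatsomeros and van den Driessche~\cite{MOTV} introduced this notion in
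1997, and observed that a pattern is ray-nonsingular when the terms of
its determinant are not balanced. The converse is false~\cite{LMST}.
Characterizations are known for special supports, see~\cite{Liu}. For
patterns without zero entries, Goucha and Gouveia~\cite{GG} proved that
the converse holds in order $3$, there is no ray-nonsingular pattern of
order $5$ or more~\cite{LMST,LMS}, and order $4$ is left open
in~\cite{GG}. To our knowledge, no analogue of Theorem~\ref{th-real} was
known for general patterns, and the complexity of recognizing them was
open. (The hardness result of~\cite{KLM} concerns rectangular sign
patterns.)

\subsection{Main results}
There are two natural ways for phases to cancel. In the phase extension,
$0$ must lie in the relative interior of their convex hull. In Viro's
hyperfield, it suffices that $0$ lies in the convex hull. We speak
accordingly of \emph{solutions} and \emph{weak solutions}; the precise
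definitions are in Section~\ref{sec-prelim}.

The \emph{phase} of a permutation is the phase of its signed term in the
determinant. Two permutations are \emph{adjacent} if they differ by one
cycle. Three permutations form a \emph{triangle} if they span a face of
the Birkhoff polytope. This means that the union of the three matchings
consists of isolated edges and of three internally disjoint paths from a
row to a column, see~\cite{BG}.

\begin{theorem}[Gondran--Minoux theorem, version with phases]\label{th-main}
Let $A$ be a square matrix of tropical numbers with phases whose
assignment problem is feasible. The following are equivalent.
\begin{enumerate}
\item[(a)] The system $Ax\bal\zero$ has no nonzero weak solution.
\item[(b)] No two adjacent optimal permutations have opposite phases, and
no triangle of optimal permutations has phases surrounding the origin.
\item[(c)] One can choose a real argument for the phase of each optimal
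permutation so that the arguments of adjacent ones differ by less
than~$\pi$.
\end{enumerate}
If no two adjacent optimal permutations have opposite phases, these
conditions are also equivalent to:
\begin{enumerate}
\item[(d)] The system $Ax\bal\zero$ has no nonzero solution.
\end{enumerate}
\end{theorem}

For real phases, (c) says that all optimal permutations have the same
sign, as in Theorem~\ref{th-real}. For complex phases the arguments may
wind many times around the circle, so that the determinant is balanced
while the system has no solution. The analogue of Theorem~\ref{th-rst}
then fails.

\begin{theorem}\label{th-hard}
Recognizing ray-nonsingular matrices, with arguments given as rational
multiples of $2\pi$, is coNP-complete. It remains so for $n\times n$
patterns whose bipartite graph is planar with degrees at most three, and
whose nonzero entries belong to $\{\pm1,\pm\ee^{2\pi\ii/(2n-1)}\}$.
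\end{theorem}

Section~\ref{sec-prelim} reduces both kinds of solvability to the
existence of positive zeros of a polynomial. Section~\ref{sec-comb}
contains the main step, Theorem~\ref{th-zero}, a zero-free theorem for
weighted perfect matchings of any hypergraph. It applies equally to
permanents, hafnians and independence polynomials. Its proof controls the
angles between conditioned partition functions, as in Barvinok's
method~\cite{Barvinok}. It does so without loss by following the
disagreement between two partial matchings, in the spirit of Godsil's
path tree~\cite{Godsil} and of disagreement percolation~\cite{BM}.

Theorem~\ref{th-main} is derived in Section~\ref{sec-hom}.
Section~\ref{sec-cramer} gives a Cramer rule that determines the exact
set of values of each unknown. Section~\ref{sec-geom} interprets the
results in terms of coamoebas. It shows that $4\times4$ ray-nonsingular
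patterns without zero entries form a set of measure zero, and it gives a
sharp extension of the Chudnovsky--Seymour theorem to all graphs.

Theorem~\ref{th-hard} is proved in Section~\ref{sec-hard}, where hardness
is also obtained for the fixed set of entries $\{0,\pm1,\pm(3+4\ii)/5\}$.
In Section~\ref{sec-det} we show, by a short application
of~\cite{BHK}, that the determinant itself is easy to compute on the
instances of Theorem~\ref{th-hard}.

Two questions are not settled here. We do not characterize (d) when two
adjacent optimal permutations have opposite phases; Example~\ref{ex-small}
shows that both answers occur there. We also do not determine the
complexity for $N$th roots of unity with $N\geq3$ fixed.

\section{The phase extension of the tropical semiring}\label{sec-prelim}

\subsection{Definitions and first properties}
Let $\Gamma$ be a divisible totally ordered abelian group. The case of
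interest is $\Gamma=\R$, but one proof uses a lexicographic product.

Following~\cite[\S2]{AGG}, the \emph{phase extension} over $\Gamma$
consists of a zero $\zero$ and of the pairs $a=(\Phi,w)$, where
$\Phi\neq\{0\}$ is a closed convex cone of $\C$ and $w\in\Gamma$. We call
$|a|=w$ the \emph{modulus} of $a$. The sum of two pairs is the one with
the larger modulus; if the moduli are equal, the cones are added. In a
product, the cones are multiplied and the moduli are added.

An element is \emph{thin} if it is $\zero$ or if $\Phi$ is a half-line.
In the second case we write it $(\varphi,w)$, where the \emph{phase}
$\varphi$ is the unit vector of $\Phi$. An element is \emph{balanced} if
it is $\zero$ or if $\Phi$ is a line or the plane. It is \emph{weakly
balanced} if it is $\zero$ or if $\Phi$ contains a line.

\begin{definition}
A nonempty finite family of nonzero complex numbers is \emph{balanced} if
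it has a vanishing linear combination whose coefficients are all
positive. It is \emph{weakly balanced} if one of its subfamilies is
balanced, that is, if $0$ lies in its convex hull.
\end{definition}

The terms of maximal modulus in a sum of nonzero thin elements are called
\emph{dominant}. The sum is (weakly) balanced exactly when the phases of
the dominant terms are. For $\Gamma=\R$, weak balance says that $0$
belongs to the corresponding multivalued sum in Viro's
hyperfield~\cite{Viro}.

\begin{definition}
Let $A$ be a matrix with thin entries. A \emph{solution} (resp.\
\emph{weak solution}) of $Ax\bal\zero$ is a thin vector $x$ such that
every entry of $Ax$ is balanced (resp.\ weakly balanced). A square matrix
is \emph{singular} if there is a nonzero solution, \emph{weakly singular}
if there is a nonzero weak solution, and \emph{strongly nonsingular} if
it is not weakly singular.
\end{definition}

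From now on, all matrices over the phase extension have thin entries. Let
$E$ be the set of positions $e=(i,j)$ of the nonzero entries
$A_e=(\varphi_e,w_e)$ of $A$. We view $E$ as the edge set of a bipartite
graph. If $A$ is square, permutations supported by $E$ are the perfect
matchings of this graph. Let $\per|A|$ be the maximum of
$\sum_{e\in M}w_e$ over perfect matchings $M$, and let $\MM(A)$ be the
set of those attaining it. Put
\[
c(M)=\sgn(M)\prod_{e\in M}\varphi_e,\qquad
Z_A(z)=\sum_{M\in\MM(A)}c(M)\,z^M,\qquad z^M=\prod_{e\in M}z_e\enspace.
\]
When $\MM(A)\neq\emptyset$, the determinant $\det A$ is the pair formed by
the cone generated by the $c(M)$, $M\in\MM(A)$, and by $\per|A|$.

Let $\Pi(A)$ be the convex hull of the incidence vectors $1_M$,
$M\in\MM(A)$. By Hungarian scaling~\cite[\S3.2]{AGG}, $\MM(A)$ is the set
of all perfect matchings of a subgraph, the \emph{tight graph}. Hence
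$\Pi(A)$ is a face of the Birkhoff polytope. For a face $F$ of $\Pi(A)$,
let $Z_F$ be the sum of the terms of $Z_A$ indexed by the vertices of
$F$. Faces are nonempty and include the whole polytope. A \emph{positive
zero} of a polynomial is a zero in $\R_{>0}^E$.

\subsection{Lifts and initial forms}
Let $\K$ be the field of Hahn series $\sum_{\gamma\in\Gamma}b_\gamma
t^\gamma$ with complex coefficients, with the convention that the leading
term has the largest exponent. It is algebraically closed~\cite{MacLane}.
A series \emph{lifts} $(\varphi,w)$ if its leading term is
$r\varphi t^w$ with $r>0$, and $0$ lifts $\zero$. The next lemma is the
standard interpretation of balances, compare with~\cite{MOTV,BSZ}.

\begin{lemma}\label{lem-lift}
A thin vector $x$ is a solution of $Ax\bal\zero$ if and only if there are
lifts $B$ of $A$ and $\xi$ of $x$ such that $B\xi=0$.
\end{lemma}
\begin{proof}
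If $B\xi=0$, then in each row the leading coefficients of the dominant
terms add up to zero, so their phases are balanced.

Conversely, lift $x$ by monomials and treat each row $i$ separately. If
the row has no nonzero term, any lift will do. Otherwise, lift its
entries by monomials, choosing the positive factors so that the dominant
terms cancel. The sum $s=\sum_jB_{ij}\xi_j$ is then of lower order than
these terms. Subtracting $s/\xi_j$ from $B_{ij}$, for one dominant index
$j$, makes the sum vanish and preserves the leading term of $B_{ij}$.
\end{proof}

The following is a case of Kapranov's theorem~\cite{EKL} with prescribed
leading coefficients.

\begin{prop}\label{prop-sing}
A square matrix $A$ is singular if and only if $Z_A$ has a positive zero.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-lift}, $A$ is singular if and only if one of its lifts
is. If there is no perfect matching, all lifts are singular and $Z_A=0$.
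Otherwise, put $p=\per|A|$. If the entries of a lift $B$ have leading
coefficients $r_e\varphi_e$, then
\begin{equation}\label{e-lead}
\det B=Z_A(r)\,t^{p}+\text{terms of lower order}\enspace.
\end{equation}
So a singular lift gives a positive zero.

Conversely, let $r$ be a positive zero, and choose $\eta\in\C^E$ with
$Z_A(r+\eta)\neq0$. Put $B_e(s)=(r_e+s\eta_e)\varphi_et^{w_e}$. The
polynomial $t^{-p}\det B(s)\in\K[s]$ has its coefficients in the
valuation ring. Its reduction is $Z_A(r+s\eta)$, a nonzero polynomial
which vanishes at $s=0$. Since $\K$ is algebraically closed,
$\det B(s)$ has a root $s$ in the maximal ideal, and $B(s)$ is then a
singular lift of $A$.
\end{proof}

We identify a ray pattern with the matrix having the same phases and all
moduli equal to $0$. Then $Z_A(r)=\det(r_{ij}\varphi_{ij})$, so the
pattern is ray-nonsingular exactly when $A$ is not singular.

The next statement parallels the description of closed coamoebas by face
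truncations due to Johansson~\cite{Johansson} and to Nisse and
Sottile~\cite{NS}.

\begin{prop}\label{prop-weak}
Let $\MM(A)\neq\emptyset$. Then $A$ is weakly singular if and only if
$Z_F$ has a positive zero for some face $F$ of $\Pi(A)$.
\end{prop}
\begin{proof}
Order $\Gamma\times\Q$ lexicographically. For $\omega\in\Q^E$, let
$A^\omega$ have the phases of $A$ and the moduli $(w_e,\omega_e)$. Then
$Z_{A^\omega}=Z_F$, where $F$ is the face of $\Pi(A)$ on which $\omega$
is maximal, and every face arises in this way. By
Proposition~\ref{prop-sing}, it suffices to show that $A$ is weakly
singular if and only if some $A^\omega$ is singular.

Given a nonzero solution for $A^\omega$, forget the second coordinate of
the moduli. In each row the set of dominant terms can only grow, so we
get a weak solution for $A$.

Conversely, let $x$ be a nonzero weak solution for $A$. In each row
having nonzero terms, select a balanced subfamily of the dominant terms.
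Put $\omega_e=0$ at the selected positions and $\omega_e=-1$ elsewhere.
Then $x$, with second coordinates $0$, is a solution for $A^\omega$.
\end{proof}

\section{Combinatorial properties of perfect matchings}\label{sec-comb}

\subsection{Exchange families}
Consider a finite hypergraph with vertex set $V$ and edge set $E$, every
edge being a nonempty subset of $V$. For $P\subset E$, let $V(P)$ be the
union of the edges of $P$. A \emph{perfect matching} is a set of edges
which partition $V$. A set of edges is \emph{connected} if it is
connected under the relation of sharing a vertex.

If $M,M'$ are perfect matchings and $C$ is a connected component of the
symmetric difference $M\sd M'$, then $V(C\cap M)=V(C\cap M')$. Hence
$M\sd C$ and $M'\sd C$ are perfect matchings, and
\begin{equation}\label{e-exch}
1_M+1_{M'}=1_{M\sd C}+1_{M'\sd C}\enspace.
\end{equation}

\begin{definition}
A nonempty set $\MM$ of perfect matchings is an \emph{exchange family} if
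$M\sd C\in\MM$ for all $M,M'\in\MM$ and every component $C$ of
$M\sd M'$. Two members are \emph{adjacent} if $M\sd M'$ is nonempty and
connected. We denote by $\Pi$ the convex hull of the vectors $1_M$,
$M\in\MM$.
\end{definition}

The set of all perfect matchings, if nonempty, is an exchange family. So
is $\MM(A)$. The following facts are classical, see for
instance~\cite{Chvatal}.

\begin{lemma}\label{lem-faces}
Let $\MM$ be an exchange family.
\begin{enumerate}
\item The vertices of any face of $\Pi$ form an exchange family.
\item If $M,M'$ are adjacent, they are the only perfect matchings
contained in $M\cup M'$. Two members of $\MM$ span an edge of $\Pi$ if
and only if they are adjacent.
\item Every two-dimensional face of $\Pi$ is a triangle or a
parallelogram.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from~\eqref{e-exch}. For (2), a perfect matching
contained in $M\cup M'$ contains $M\cap M'$, and contains exactly one of
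any two intersecting edges of $M\sd M'$. If $M\sd M'$ is connected, it
must be $M$ or $M'$. The equations $z_e=0$, $e\notin M\cup M'$, then cut
out an edge of $\Pi$. If $M\sd M'$ is disconnected, \eqref{e-exch} shows
that $M,M'$ do not span an edge. For (3), the affine hull of the face
projects bijectively onto two of the coordinates, and the vertices are
sent into $\{0,1\}^2$.
\end{proof}

\begin{definition}
A function $c:\MM\to\C\setminus\{0\}$ is \emph{multiplicative} if
$c(M)/c(M')$ depends only on $1_M-1_{M'}$. A function $\theta:\MM\to\R$
is \emph{additive} if $\theta(M)-\theta(M')$ depends only on
$1_M-1_{M'}$. We call $\theta$ a \emph{coherent argument} of $c$ if
$c=|c|\ee^{\ii\theta}$ and $|\theta(M)-\theta(M')|<\pi$ for all adjacent
$M,M'$.
\end{definition}

Products of edge weights are multiplicative. So is the sign of a
permutation, since exchanging along a cycle with $2\ell$ edges multiplies
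it by $(-1)^{\ell-1}$. We write $\Arg$ for the principal argument.

\begin{lemma}\label{lem-add}
If $\theta$ is a coherent argument of a multiplicative function $c$, then
\begin{equation}\label{e-add}
\theta(M')-\theta(M)=\sum_C\Arg\frac{c(M\sd C)}{c(M)}\enspace,
\end{equation}
where $C$ runs over the components of $M\sd M'$. In particular, $\theta$
is additive.
\end{lemma}
\begin{proof}
Pass from $M$ to $M'$ by exchanging one component at a time. Each step
joins adjacent members and multiplies $c$ by $c(M\sd C)/c(M)$. So it
changes $\theta$ by the principal argument of this number.
\end{proof}

\subsection{A zero-free theorem}
Let $c$ be multiplicative on an exchange family $\MM$. Put
$Z=\sum_{M\in\MM}c(M)z^M$, and define $Z_F$ for a face $F$ of $\Pi$ as
before. We call $F$ \emph{balanced} if the values of $c$ at its vertices
are balanced. Thus an edge is balanced when its two values have opposite
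phases.

\begin{theorem}\label{th-zero}
The following are equivalent.
\begin{enumerate}
\item[(i)] No polynomial $Z_F$ has a positive zero.
\item[(ii)] No edge and no triangular face of $\Pi$ is balanced.
\item[(iii)] The function $c$ has a coherent argument.
\end{enumerate}
If no edge of $\Pi$ is balanced, they are also equivalent to:
\begin{enumerate}
\item[(iv)] The polynomial $Z$ has no positive zero.
\end{enumerate}
\end{theorem}

The main point is the implication (iii)$\Rightarrow$(i). It will follow
from a comparison principle, which we state in a form that also yields
the Cramer rule.

\subsection{Comparison of arguments}
Fix a positive multiplicative function $\rho$ and an additive function
$\theta$ on $\MM$. A \emph{partial matching} is a subset $P$ of a member
of $\MM$, and $\MM(P)$ is the set of members containing $P$. For
$\lambda\in[0,1]$, let
\[
Z_\lambda(P)=\sum_{M\in\MM(P)}\rho(M)\,\ee^{\ii\lambda\theta(M)}\enspace.
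\]
For $v\notin V(P)$, the \emph{$v$-children} of $P$ are the partial
matchings $P\cup\{e\}$ with $v\in e$. Then $Z_\lambda(P)$ is the sum of
$Z_\lambda(Q)$ over the $v$-children $Q$ of $P$.

We say that $P$ is \emph{tame} if $|\theta(M)-\theta(M')|<\pi$ for all
adjacent $M,M'\in\MM(P)$. A partial matching containing a tame one is
tame. A convex combination is \emph{strict} if all its coefficients are
positive. The strict convex combinations of a finite family of reals form
the relative interior of its convex hull.

\begin{prop}[Comparison principle]\label{prop-comp}
\leavevmode
\begin{enumerate}
\item If $P$ is tame, then $Z_\lambda(P)\neq0$ for all $\lambda\in[0,1]$.
We denote by $\Theta_\lambda(P)$ the argument of $Z_\lambda(P)$ which is
continuous in $\lambda$ and vanishes at $\lambda=0$.
\item If $P$ is tame and $v\notin V(P)$, then $\Theta_\lambda(P)$ is a
strict convex combination of the $\Theta_\lambda(Q)$, where $Q$ runs over
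the $v$-children of $P$.
\item Let $Q\neq Q'$ be tame $v$-children of a partial matching $P$, which
need not be tame. Then $\Theta_\lambda(Q)-\Theta_\lambda(Q')$ is a strict
convex combination of the numbers $\lambda(\theta(M)-\theta(M'))$, where
$(M,M')$ runs over the adjacent pairs in $\MM(Q)\times\MM(Q')$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.} We prove (3), assuming that (1) and (2) hold for all
partial matchings containing $Q$ or $Q'$.

We build a finite rooted tree whose nodes are pairs $(R,R')$ of partial
matchings, starting from $(Q,Q')$. A node with $V(R)=V(R')$ is a leaf. At
any other node, choose a vertex $u$ covered by exactly one of $R,R'$. If
$u\notin V(R)$, the successors of the node are the pairs $(R_1,R')$,
where $R_1$ is a $u$-child of $R$. If $u\notin V(R')$, extend $R'$ in the
same way. By (2), the value $\Theta_\lambda(R)-\Theta_\lambda(R')$ at a
node is a strict convex combination of the values at its successors.
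Hence the value at the root is a strict convex combination of the values
at the leaves.

We claim that at every node,
\begin{equation}\label{e-inv}
R\cap R'=P\quad\text{and}\quad R\sd R'\text{ is connected.}
\end{equation}
At the root, $Q\sd Q'$ consists of two distinct edges containing $v$.
Suppose that~\eqref{e-inv} holds at $(R,R')$ and that an edge $f$ is
added to $R$ in order to cover $u\in V(R')\setminus V(R)$. The set
$R\sd R'$ is connected and has at least two edges, and the edges of $R'$
are pairwise disjoint. So every edge of $R'\setminus P$ meets an edge of
$R$. Since $f$ is disjoint from $V(R)$, we get $f\notin R'$. Moreover $f$
meets the edge of $R'\setminus P$ which covers $u$. This
proves~\eqref{e-inv} for the successor. The other case is symmetric.

Now let $(R,R')$ be a leaf, and let $R\cup K\in\MM(R)$ and
$R'\cup K'\in\MM(R')$, where $K$ and $K'$ avoid $V(R)=V(R')$.
By~\eqref{e-inv}, $R\sd R'$ is a component of their symmetric difference.
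Therefore $R'\cup K$ and $R\cup K'$ belong to $\MM$. So
$R\cup K\mapsto R'\cup K$ is a bijection from $\MM(R)$ to $\MM(R')$. It
pairs adjacent members, and all these pairs have the same difference
vector $1_R-1_{R'}$. Consequently
\[
\kappa=\frac{\rho(R\cup K)}{\rho(R'\cup K)}\qquad\text{and}\qquad
\delta=\theta(R\cup K)-\theta(R'\cup K)
\]
do not depend on $K$, and
$Z_\lambda(R)=\kappa\ee^{\ii\lambda\delta}Z_\lambda(R')$. By continuity in
$\lambda$, the value at the leaf is $\lambda\delta$.

Finally, every adjacent pair $(M,M')\in\MM(Q)\times\MM(Q')$ occurs at a
leaf. Indeed, follow the branch along which $R\subset M$ and
$R'\subset M'$. At its leaf, write $M=R\cup K$ and $M'=R'\cup K'$. The
sets $R\sd R'\neq\emptyset$ and $K\sd K'$ have no vertex in common, and
their union is connected, so $K=K'$. This completes Step~1.

\emph{Step 2.} We prove (1) and (2) by downward induction on the number
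of vertices covered by $P$. If $V(P)=V$, then $Z_\lambda(P)$ has a single
term. Otherwise, take any $v\notin V(P)$. By induction, Step~1 applies to
any two $v$-children of $P$. Since $P$ is tame, their arguments
$\Theta_\lambda(Q)$ differ by less than $\pi$. So the convex hull
$J_\lambda$ of these arguments is an interval of length less than $\pi$.

It follows that $Z_\lambda(P)=\sum_QZ_\lambda(Q)$ is nonzero and has an
argument in the relative interior of $J_\lambda$. For a fixed child $Q$,
this argument equals
$\Theta_\lambda(Q)+\Arg(Z_\lambda(P)/Z_\lambda(Q))$, where the second term
stays in $(-\pi,\pi)$. Hence it is continuous in $\lambda$ and vanishes at
$0$, so it is $\Theta_\lambda(P)$. This proves (1) and (2), and Step~1
then gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{th-zero}}
We first show that a zero on a triangular face persists.

\begin{lemma}\label{lem-triangle}
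If $\Pi$ has a balanced triangular face whose three values do not lie on
a line through $0$, then $Z$ has a positive zero.
\end{lemma}
\begin{proof}
Let $M_1,M_2,M_3$ be the vertices and $c_k=c(M_k)$. Choose
$\omega\in\R^E$ which is maximal on $\Pi$ exactly on this face. By affine
independence, there are $a^1,a^2\in\R^E$ such that
$\langle a^k,1_{M_l}-1_{M_3}\rangle$ is $1$ if $k=l$ and $0$ otherwise.
Put $r_e=\exp(s_1a^1_e+s_2a^2_e+\tau\omega_e)$. As $\tau\to\infty$,
\[
Z(r)/r^{M_3}\longrightarrow c_1\ee^{s_1}+c_2\ee^{s_2}+c_3\enspace,
\]
locally uniformly in $s\in\R^2$, together with first derivatives. The
limit has a zero because the face is balanced. Its Jacobian is invertible
because $c_1,c_2$ are linearly independent over $\R$. So $Z(r)$ has a zero
for all large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-zero}]
(i)$\Rightarrow$(ii). The vertices of an edge or of a triangle $F$ are
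affinely independent. So the ratios of the corresponding monomials $r^M$
take arbitrary positive values. If $F$ is balanced, $Z_F$ therefore has a
positive zero.

(ii)$\Rightarrow$(iii). For adjacent $M,M'$, put
$\delta(M,M')=\Arg(c(M')/c(M))$. No edge is balanced, so this number lies
in $(-\pi,\pi)$ and is antisymmetric in $M,M'$. We check that $\delta$
sums to zero around every two-dimensional face. On a parallelogram,
opposite sides cancel because $c$ is multiplicative. On a triangle, no
subfamily of the three values is balanced. They lie in an open
half-plane, and $\delta$ is the increment of a branch of the argument on
this half-plane.

The polytope $\Pi$ is contractible, so every cycle of its graph is a sum
of boundaries of two-dimensional faces. Hence
$\delta(M,M')=\theta(M')-\theta(M)$ for some function $\theta$. The graph
is connected, so after adding a constant, $\theta$ is a coherent
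argument.

(iii)$\Rightarrow$(i). The vertices of a face $F$ form an exchange family,
on which the coherent argument $\theta$ is additive by
Lemma~\ref{lem-add}. Given $r\in\R_{>0}^E$, apply
Proposition~\ref{prop-comp} to this family with $\rho(M)=|c(M)|r^M$. The
empty matching is tame, so $Z_F(r)=Z_1(\emptyset)\neq0$.

Clearly (i) implies (iv). If no edge is balanced, the values on a
balanced triangle cannot lie on a line through $0$. So (iv) implies (ii)
by Lemma~\ref{lem-triangle}.
\end{proof}

\section{Homogeneous systems: the Gondran--Minoux theorem with phases}
\label{sec-hom}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Apply Theorem~\ref{th-zero} to the exchange family $\MM(A)$ and to the
multiplicative function $c(M)=\sgn(M)\prod_{e\in M}\varphi_e$.
Conditions (b) and (c) are (ii) and (iii). Condition (a) is (i) by
Proposition~\ref{prop-weak}, and (d) is (iv) by
Proposition~\ref{prop-sing}.
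\end{proof}

Condition (b) is invariant under transposition. So the theorem also tells
when $n$ points lie on a common hyperplane over Viro's hyperfield.

\begin{example}\label{ex-small}
Let $\omega=\ee^{2\pi\ii/3}$, and consider the ray patterns
\[
A=\begin{pmatrix}1&\beta&\gamma\\1&1&0\\1&0&1\end{pmatrix},\qquad
D=\begin{pmatrix}1&1\\-\omega&1\end{pmatrix}\enspace.
\]
The polytope $\Pi(A)$ is a triangle, with phases $1,-\beta,-\gamma$. For
$(\beta,\gamma)=(-\omega,-\omega^2)$, the matrix $A$ is singular although
no edge is balanced. So triangles are needed in (b).

For $\beta=1$ an edge is balanced, and $A$ is weakly singular. It is
singular if $\gamma=1$, and not singular if $\gamma=\ii$. So the
hypothesis preceding (d) cannot be removed.

Finally, the block diagonal matrix with two blocks $D$ has the phases
$1,\omega,\omega,\omega^2$, and its determinant is balanced. Its polytope
is a square, with coherent argument $0,2\pi/3,2\pi/3,4\pi/3$. So this
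matrix is strongly nonsingular.
\end{example}

\section{Cramer formul\ae\ with phases}\label{sec-cramer}

Let $A$ be of size $n\times(n+1)$, and let $A_{|k)}$ be obtained by
deleting column $k$. The Cramer theorem of~\cite[\S4.2]{AGG} determines
the solutions of $Ax\bal\zero$ when the determinants $\det A_{|k)}$ are
thin, one of them being nonzero. In general the solutions form a
continuum. The next result gives the exact range of the ratio of two
coordinates, even when the two determinants involved are balanced. An
affine system corresponds to normalizing $x_{n+1}$ to be the unit.

\begin{theorem}[Cramer theorem with phases]\label{th-cramer}
Let $j\neq k$. Assume that $A_{|j)}$ and $A_{|k)}$ are strongly
nonsingular, and let $\theta_j$, $\theta_k$ be coherent arguments for
them. Let $I$ be the relative interior of the convex hull of the numbers
$\theta_j(M)-\theta_k(M')$, where $M\in\MM(A_{|j)})$,
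$M'\in\MM(A_{|k)})$ and $M\sd M'$ is a single path. Then every nonzero
solution of $Ax\bal\zero$ has $x_j,x_k\neq\zero$, and the set of values
of $x_jx_k^{-1}$ on these solutions is
\[
\bigl\{\bigl((-1)^{j-k}\ee^{\ii s},\ \per|A_{|j)}|-\per|A_{|k)}|\bigr)
\;\bigm|\; s\in I\bigr\}\enspace.
\]
\end{theorem}
\begin{proof}
Write $Z_j,Z_k$ for the polynomials attached to $A_{|j)},A_{|k)}$. They
have no positive zero. Let $B$ be a lift of $A$ with leading coefficients
$r_e\varphi_e$. By~\eqref{e-lead}, the minors $\det B_{|j)}$ and
$\det B_{|k)}$ are nonzero, with leading coefficients $Z_j(r)$ and
$Z_k(r)$. The kernel of $B$ is therefore spanned by the vector of the
$(-1)^l\det B_{|l)}$. By Lemma~\ref{lem-lift}, it remains to show that the
phases of $Z_j(r)/Z_k(r)$, $r\in\R_{>0}^E$, are the $\ee^{\ii s}$ with
$s\in I$.

Add a row vertex $v$ and two edges $e_j,e_k$ joining it to the columns
$j,k$. Give them the weights $-\per|A_{|j)}|$ and $-\per|A_{|k)}|$. The
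optimal perfect matchings form an exchange family $\MM$. It has two
classes, consisting of the $M\cup\{e_j\}$ with $M\in\MM(A_{|j)})$ and of
the $M'\cup\{e_k\}$ with $M'\in\MM(A_{|k)})$. Define $\theta$ to be
$\theta_j$ on the first class and $\theta_k$ on the second.

This function is additive. Indeed, let $1_L-1_{L'}=1_N-1_{N'}$ with
$L,L',N,N'\in\MM$. If $L,L'$ lie in one class, so do $N,N'$. Then
$\theta(L)-\theta(L')=\theta(N)-\theta(N')$ by~\eqref{e-add}, since each
term of that formula depends only on an alternating cycle and its
orientation. Otherwise $L,N$ lie in one class and $L',N'$ in the other,
and we apply the first case to $1_L-1_N=1_{L'}-1_{N'}$.

Take $\rho(L)=r^L$, with $r_{e_j}=r_{e_k}=1$. The $v$-children
$Q=\{e_j\}$ and $Q'=\{e_k\}$ of the empty matching are tame, and
$h(r)=\Theta_1(Q)-\Theta_1(Q')$ is an argument of $Z_j(r)/Z_k(r)$. The
members $M\cup\{e_j\}$ and $M'\cup\{e_k\}$ are adjacent exactly when
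$M\sd M'$ is a single path. So $h(r)\in I$ by
Proposition~\ref{prop-comp}(3).

The function $h$ is continuous, since $Z_\lambda(Q)$ and $Z_\lambda(Q')$
are continuous and nonzero for all $(\lambda,r)$. Given such a pair
$M,M'$, put $r_e=1$ on $M\cup M'$ and $r_e=\varepsilon$ on the other
edges of $E$. By Lemma~\ref{lem-faces}(2), as $\varepsilon\to0$,
$Z_\lambda(Q)$ and $Z_\lambda(Q')$ tend to $\ee^{\ii\lambda\theta_j(M)}$
and $\ee^{\ii\lambda\theta_k(M')}$, uniformly in $\lambda$. Hence
$h(r)\to\theta_j(M)-\theta_k(M')$. The image of $h$ is an interval, so it
is all of $I$.
\end{proof}

\section{Coamoebas and zero-free sectors}\label{sec-geom}

\subsection{The coamoeba of the determinant}
The \emph{coamoeba} of a polynomial is the set of phase vectors of its
zeros with nonzero coordinates. For the determinant of a matrix of
indeterminates with support $E$, it is the set of singular ray patterns
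with this support. Unbalanced terms give a standard test for lying outside
a coamoeba~\cite{FJ}. For the determinant, this test becomes complete
once it is applied to the faces of dimension at most two.

\begin{corollary}\label{cor-coamoeba}
Let $E$ be a support containing a perfect matching. The closure of the
set of singular ray patterns with support $E$ is the set of those having a
balanced edge or a balanced triangular face.
\end{corollary}
\begin{proof}
By Theorem~\ref{th-main}, the second set consists of the weakly singular
patterns. It contains the singular ones. It is closed, being defined by
the condition that $0$ lies in one of finitely many convex hulls.

Now let $x$ be a nonzero weak solution. In a row which is not balanced,
the dominant terms generate a half-plane. Rotating one entry slightly, so
that a term on the boundary leaves this half-plane, makes the row
balanced. So $x$ is a solution for patterns arbitrarily close to $A$.
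\end{proof}

The next corollary concerns the case $n=4$ left open in~\cite{GG}.
Ray-nonsingular patterns of that order without zero entries do
exist~\cite{LMST}, but they are all degenerate.

\begin{corollary}\label{cor-full}
For $n\geq4$, every $n\times n$ ray pattern without zero entries is weakly
singular. If it is ray-nonsingular, then two adjacent permutations have
opposite phases. In particular, the ray-nonsingular patterns of this kind
form a set of measure zero.
\end{corollary}
\begin{proof}
By Theorem~\ref{th-main}, it suffices to show that there is no coherent
argument $\theta$. Restricting to a face, we may assume that $n=4$.

For distinct rows $a,b$ and distinct columns $j,k$, take a permutation $M$
with $a\mapsto j$ and $b\mapsto k$, and let $M'$ be obtained by swapping
these two images. By additivity,
$\delta_{ab}(j,k)=\theta(M)-\theta(M')$ does not depend on $M$.

For an ordering $(a,b,d,f)$ of the rows and $\sigma\in\mathfrak S_3$, let
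$M_\sigma$ send $a,b,d,f$ to $\sigma(1),\sigma(2),\sigma(3),4$. Then
\[
\kappa(a,b,d):=\sum_{\sigma\in\mathfrak S_3}\sgn(\sigma)\,\theta(M_\sigma)
=\delta_{ab}(1,2)+\delta_{ab}(2,3)+\delta_{ab}(3,1)\enspace.
\]
The first expression is alternating in $a,b,d$, and the second does not
involve $d$. Hence
\[
\kappa(1,2,3)=\kappa(1,2,4)=\kappa(4,1,2)=\kappa(4,1,3)
=\kappa(1,3,4)=\kappa(1,3,2)\enspace,
\]
so that $\kappa(1,2,3)=0$. On the other hand, $\ee^{\ii\kappa(1,2,3)}$ is
the product of the three phases $c(M_\sigma)$ with $\sigma$ even, divided
by the product of the three with $\sigma$ odd. The entries cancel and the
signs leave $-1$, a contradiction.
\end{proof}

\subsection{Polynomials with positive coefficients}
Let $\MM$ be an exchange family, and write
$\alpha(M)=\sum_{e\in M}\alpha_e$ for $\alpha\in\R^E$. Consider the open
polyhedron
\[
\mathcal C=\{\alpha\in\R^E\mid |\alpha(M)-\alpha(M')|<\pi
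\text{ for all adjacent }M,M'\in\MM\}\enspace.
\]
Zero-free sectors are known to force short edges in the Newton
polytope~\cite{AASV}. For exchange families, the edges give the exact
zero-free region.

\begin{corollary}\label{cor-sector}
The polynomial $Z=\sum_{M\in\MM}z^M$ does not vanish at
$z_e=r_e\ee^{\ii\alpha_e}$ when $r\in\R_{>0}^E$ and
$\alpha\in\mathcal C$. Every connected open set $\Omega\ni0$ of vectors
$\alpha$ with this property is contained in $\mathcal C$.
\end{corollary}
\begin{proof}
For $\alpha\in\mathcal C$, the function $M\mapsto\alpha(M)$ is a coherent
argument of $\ee^{\ii\alpha(M)}$, and Theorem~\ref{th-zero} applies.

If $\Omega\not\subset\mathcal C$, then by connectedness
$\alpha(M)-\alpha(M')=\pi$ for some $\alpha\in\Omega$ and some adjacent
$M,M'$. So $z^M+z^{M'}$ vanishes in the connected open set $U$ of points
whose arguments lie in $\Omega$. This binomial is the limit of $Z$ as the
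variables outside $M\cup M'$ are scaled to zero. These rescalings have no
zero in $U$, which contradicts Hurwitz's theorem.
\end{proof}

Take for edges those of a graph together with all singletons. Two
adjacent perfect matchings differ in at most two singletons. So the
monomer--dimer polynomial has no zero when the dimer weights are positive
and the monomer weights have positive real parts. This is the theorem of
Heilmann and Lieb~\cite{HL}.

For a nonempty graph $H$, let $k(H)\geq1$ be the maximum of $\#S-\#T$ over
the connected induced bipartite subgraphs of $H$, with classes $S$ and
$T$.

\begin{corollary}[Compare with~\cite{CS,JP}]\label{cor-indep}
For all positive vertex weights $r$, the polynomial
$\sum_Sr^Ss^{\#S}$, summed over the stable sets $S$ of $H$, has no root
with $|\Arg s|<\pi/k(H)$. For every $H$, this angle is the largest one
valid for all weights.
\end{corollary}
\begin{proof}
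Take as ground set the vertices and the edges of $H$. Take as hyperedges
all singletons and, for each vertex $v$, one further hyperedge consisting
of $v$ and the edges at $v$ (a labelled copy of $\{v\}$ if $v$ is
isolated). Perfect matchings correspond to stable sets, and $S,T$ are
adjacent exactly when $S\sd T$ induces a connected subgraph. Apply
Corollary~\ref{cor-sector} with $z=1$ on the singletons and $z=r_vs$ on
the hyperedge of $v$. This gives the first assertion.

Let $S,T$ attain $k(H)$, and let $\omega$ be a linear form exposing the
edge $[1_S,1_T]$ of the stable set polytope. With $r_v=\tau^{\omega_v}$
and $\tau\to\infty$, the normalized polynomial tends to
$s^{\#S}+s^{\#T}$. So one of its roots tends to $\ee^{\ii\pi/k(H)}$.
\end{proof}

In a claw-free graph, connected induced bipartite subgraphs are paths or
even cycles. Then $k(H)=1$ and all roots are real, which is the theorem of
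Chudnovsky and Seymour~\cite{CS}.

\section{The complexity of homogeneous systems}\label{sec-hard}

In this section, moduli are rational numbers and phases are roots of
unity, given by their arguments, unless otherwise stated.

\begin{prop}\label{prop-np}
Deciding whether a square matrix is singular, or weakly singular, is
in NP.
\end{prop}
\begin{proof}
If there is no perfect matching, the answer is yes. Otherwise, the ray
pattern carried by the tight graph has the same polynomial $Z_A$. By
Propositions~\ref{prop-sing} and~\ref{prop-weak}, we may replace $A$ by
this pattern. In a (weak) solution, we may then replace by $\zero$ the
coordinates whose modulus is not maximal. So only the phases of $x$ have
to be specified.

Let $N$ be an even number such that the entries are $N$th roots of unity,
and let $2\pi t_j/N$ be the arguments of the nonzero $x_j$. The $t_j$ have
at most $n$ distinct fractional parts. So there is an increasing
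homeomorphism $g$ of $\R$, with $g(t+1)=g(t)+1$, which sends every $t_j$
into $\frac1n\Z$. It induces a homeomorphism of the circle commuting with
multiplication by the entries and by $-1$.

Such a map permutes the open half-circles. A family is weakly balanced
when no open half-circle contains it. It is balanced when every open
half-circle which meets it has an opposite which meets it too. Both
properties are therefore preserved. Hence there is a (weak) solution whose
phases are $(nN)$th roots of unity, and it can be checked in polynomial
time.
\end{proof}

The reduction uses two classical results. First, Plesn\'{\i}k~\cite{Plesnik}
proved that the Hamiltonian cycle problem is NP-complete for simple planar
digraphs in which every vertex has indegree $1$ and outdegree $2$, or the
reverse. Second, by Kasteleyn's theorem~\cite{Kasteleyn}, the edges of a
planar bipartite graph can be given signs $s_e$, in polynomial time, so
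that $\sgn(M)\prod_{e\in M}s_e$ is the same for all perfect matchings $M$.

Let $D$ be a digraph as above, on $n\geq3$ vertices. Let $G$ be the
bipartite graph whose edges are the positions $(v,v)$, and the positions
$(u,v)$ for the arcs $u\to v$. Since every vertex has indegree or
outdegree one, $G$ is a subdivision of the undirected graph underlying
$D$. So $G$ is planar, with degrees at most three. Given Kasteleyn signs
$s_e$ and a real number $\varepsilon$, let $A(\varepsilon)$ be the ray
pattern with entries $s_e$ on the diagonal and $s_e\ee^{\ii\varepsilon}$
at the arcs.

\begin{lemma}\label{lem-red}
Let $\pi/n<\varepsilon<\pi/(n-1)$. If $D$ is Hamiltonian, then
$A(\varepsilon)$ is singular. Otherwise it is strongly nonsingular.
\end{lemma}
\begin{proof}
The perfect matchings of $G$ are the families of vertex-disjoint cycles of
$D$. Up to a common sign, the phase of $M$ is
$\ee^{\ii\varepsilon\ell(M)}$, where $\ell(M)\in\{0,\dots,n\}$ is the
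number of arcs used by $M$.

Suppose that $D$ is not Hamiltonian. If $M,M'$ are adjacent and
$|\ell(M)-\ell(M')|=n$, then one of them is the identity and the other is
a single cycle of length $n$. This is excluded. So the values of
$\varepsilon\ell$ on adjacent matchings differ by at most
$(n-1)\varepsilon<\pi$. Thus condition (c) of Theorem~\ref{th-main} holds,
and $A(\varepsilon)$ is strongly nonsingular.

Suppose now that $D$ has a Hamiltonian cycle. Since $D$ has $3n/2$ arcs,
this cycle has a chord. The cycle and the chord together contain exactly
two directed cycles. They intersect, and their lengths are $n$ and $l$
with $0<l<n$. The corresponding subgraph of $G$, diagonal included, has
exactly three perfect matchings, which therefore span a triangular face.
Up to a common sign, their phases have the arguments $0$, $l\varepsilon$
and $n\varepsilon$. These cut the circle into three arcs, of lengths
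$l\varepsilon$, $(n-l)\varepsilon$ and $2\pi-n\varepsilon$, all in
$(0,\pi)$. By Lemma~\ref{lem-triangle} and Proposition~\ref{prop-sing},
$A(\varepsilon)$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hard}]
Combine Proposition~\ref{prop-np} with Lemma~\ref{lem-red} for
$\varepsilon=2\pi/(2n-1)$.
\end{proof}

The same proof shows that the existence of a nonzero solution of a square
homogeneous system is NP-complete, both over the phase extension and over
Viro's hyperfield. The set of phases need not depend on $n$.

\begin{corollary}\label{cor-fixed}
Fix an algebraic number $\zeta$ of absolute value one which is not a root
of unity, such as $(3+4\ii)/5$. Recognizing ray-nonsingular patterns with
entries in $\{0,\pm1,\pm\zeta\}$ is coNP-hard.
\end{corollary}
\begin{proof}
By Baker's theorem~\cite[Th.~3.1]{Baker}, there is a constant $C$ such
that $|\Arg\zeta^q|\geq(q+1)^{-C}$ for all $q\geq1$. By Dirichlet's
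theorem, $|\Arg\zeta^q|\leq\pi/(3n^2)$ for some $q\leq6n^2$. The powers of
$\zeta^q$ go around the circle in $n^{O(1)}$ steps of at most this size.
So there is $k=n^{O(1)}$ such that $\Arg\zeta^k$ lies in the middle third
of $(\pi/n,\pi/(n-1))$. By computing the arguments of the powers of
$\zeta$ with $O(\log n)$ bits, we find in polynomial time a $k=n^{O(1)}$
for which $\varepsilon=\Arg\zeta^k$ lies in this interval.

Replace every arc of $D$ by a directed path of $k$ arcs, and form the
pattern as before, with the phase $\zeta$ on each new arc. The bipartite
graph is an even subdivision of $G$. It is planar, and its perfect
matchings, with their adjacencies and faces, correspond to those of $G$.
Up to a common sign, their phases are again
$\ee^{\ii\varepsilon\ell(M)}$. The proof of Lemma~\ref{lem-red} applies
unchanged.
\end{proof}

\section{Computing determinants}\label{sec-det}

With signs, solving a square homogeneous system and computing its
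determinant amount to the same problem. With phases they do not.

\begin{prop}\label{prop-det}
Let $A$ be a square matrix whose moduli are rational and whose phases are
$N$th roots of unity. Then $\det A$ can be computed by a randomized
algorithm, in time polynomial in $N$ and in the size of $A$.
\end{prop}
\begin{proof}
The Hungarian algorithm gives $\per|A|$ and the tight graph. Write
$\varphi_e=\ee^{2\pi\ii k_e/N}$ with $0\leq k_e<N$. It suffices to decide,
for every $m<nN$ and each parity, whether the tight graph has a perfect
matching $M$ of this parity with $\sum_{e\in M}k_e=m$. Indeed, this gives
the set of all phases $c(M)$, hence the cone they generate.

Bj\"orklund, Husfeldt and Kaski~\cite[\S3]{BHK} proved that, for an
$n\times n$ matrix $B$ over the field with $2^d$ elements, the sum of
$\prod_iB_{i\sigma(i)}$ over the odd permutations $\sigma$ can be computed
in time polynomial in $n$ and $d$. Adding the determinant gives the sum
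over the even ones.

Take the least $d$ with $2^d\geq8n^2N$. Put $B_e=z_ey^{k_e}$ on the tight
graph and $B_e=0$ elsewhere, with independent uniform $z_e$, and
interpolate both sums in $y$. As a polynomial in $z$, the coefficient of
$y^m$ is a sum of distinct monomials of degree $n$, one for each matching
of the required kind. By the Schwartz--Zippel lemma, all the $2nN$ answers
are correct with probability at least $1-2n^2N/2^d\geq3/4$.
\end{proof}

\begin{remark}
The instances of Theorem~\ref{th-hard} have $N=4n-2$, so their
determinants are computed in randomized polynomial time. Unless
$\mathrm{NP}=\mathrm{RP}$, no polynomial time test applied to these
determinants, or to polynomially many minors, can decide whether the
system has a nonzero solution.
\end{remark}

\end{document}
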